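\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\newcommand{\id}{\mathrm{id}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\piet}{\pi_1^{\textnormal{\'et}}}
\newcommand{\tld}{\widetilde}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textnormal{(\theenumi)}}

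\begin{document}

\title[Quasi-\'etale covers via Frobenius summands]{Quasi-\'etale covers of strongly $F$-regular schemes via Frobenius summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhatt, Carvajal-Rojas, Graf, Schwede and Tucker that towers of generically Galois quasi-\'etale covers of a strongly $F$-regular scheme are eventually \'etale. We show that locally all such covers are direct summands of sums of copies of one Frobenius pushforward, and then use that its module of endomorphisms is Noetherian.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{GKP16}, Greb--Kebekus--Peternell showed that only finitely many steps can ramify in a tower of generically Galois quasi-\'etale covers of a complex quasi-projective klt variety. Their proof rests on Xu's finiteness theorem for local algebraic fundamental groups \cite{Xu14}.

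Bhatt--Carvajal-Rojas--Graf--Schwede--Tucker \cite{BCGST19} obtained the same conclusion for strongly $F$-regular schemes in characteristic $p>0$. They combine three substantial results: the bound on local \'etale fundamental groups in terms of the $F$-signature \cite{CST18}, a positive lower bound for the $F$-signature valid at all points of the scheme \cite{DSPY19}, and Gabber's constructibility theorem \cite[Expos\'e XXI]{ILO14}, which yields a stratification along which the local groups are constant. For schemes of finite type over an excellent base of dimension at most two, Stibitz \cite{Sti17} found a shorter passage from local to global. He builds the stratification from de Jong's alterations, and takes the local finiteness from \cite{CST18}. Vial's recent theorem on towers of quasi-torsors over globally $F$-regular varieties \cite{Via26} also depends on the $F$-signature.

Here we prove the theorem of \cite{BCGST19}, in its full generality, by an elementary argument with finitely generated modules. It uses no $F$-signature, local fundamental groups, stratifications, alterations or \'etale cohomology.

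\begin{mainthm}[Corollaries \ref{cor.Tower} and \ref{cor.Maximal}]
Let $X$ be a Noetherian integral scheme which is $F$-finite and strongly $F$-regular.
\begin{enumerate}
\item Let
\[
X=X_0\xleftarrow{\;\gamma_1\;}X_1\xleftarrow{\;\gamma_2\;}X_2\xleftarrow{\;\gamma_3\;}\cdots
\]
be a tower of normal integral schemes, each generically Galois over $X$, whose maps are finite, surjective and quasi-\'etale. Then $\gamma_i$ is \'etale for $i\gg0$.
\item Some finite generically Galois quasi-\'etale cover $\tld X\to X$ has the property that all finite quasi-\'etale covers of $\tld X$ are \'etale. This property is equivalent to the bijectivity of $\piet(\tld X_{\reg})\to\piet(\tld X)$.
\end{enumerate}
\end{mainthm}

The proof runs as follows for $X=\Spec R$. First, there is a single $q=p^e$ such that every quasi-\'etale cover of $R$ is locally a direct summand of a sum of copies of $R^{1/q}$ (Proposition~\ref{prop.Uniform}). Since $\End_R(R^{1/q})$ is a Noetherian module, we may replace $R^{1/q}$ in this statement by the direct sum of finitely many of the covers (Lemma~\ref{lem.Noetherian}). Those covers become trivial in codimension one over a Galois cover $S$ containing them. This forces any further cover to be flat over $S$, and hence \'etale (Proposition~\ref{prop.Criterion}). The argument allows the base to shrink along the tower, so it also gives the stronger form of (a) proved in \cite{BCGST19}. Finiteness of the local fundamental groups is now a consequence, see Remark~\ref{rem.Local}.

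The closest precedent for this method is Polstra's proof that the class group of a local strongly $F$-regular ring has finite torsion \cite[Corollary 3.3]{Pol22}. He splits all torsion divisorial modules off one $R^{1/q}$ and counts ranks; see \cite{PS14,DS16} for related earlier uses of Frobenius summands. We take from him the idea of looking for a single $q$. His $q$ comes from the canonical module and Chevalley's lemma at one closed point. We need one $q$ for all points at once, and obtain it from the squaring trick in Hochster and Huneke's construction of test elements \cite[\S3]{HH89}. Proving \'etaleness by way of projectivity is classical, as in Auslander's proof of purity \cite{Aus62}.

\section{Notation and conventions}

\begin{convention}
Rings and schemes are Noetherian of characteristic $p>0$, and $q,q'$ denote powers of $p$. A domain $R$ is \emph{$F$-finite} if its ring of $p$-th roots $R^{1/p}$ is a finite $R$-module. Such an $R$ is \emph{strongly $F$-regular} if for each nonzero $c\in R$ there are a $q$ and an $R$-linear map $\varphi\colon R^{1/q}\to R$ with $\varphi(c^{1/q})=1$. This condition implies normality, and it holds for $R$ exactly when it holds for all localizations of $R$ at primes \cite[Theorem 3.1]{HH89}. For a scheme it can therefore be tested either on local rings or on affine open sets.
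\end{convention}

\begin{notation}\label{not.Covers}
Let $X$ be a normal integral scheme with function field $K(X)$.
\begin{enumerate}
\item An open set $U\subseteq X$ is \emph{big} if its complement has codimension at least two. In that case $\Gamma(U,\cO_X)=\Gamma(X,\cO_X)$.
\item From now on, a \emph{cover} of $X$ is a finite surjective morphism $Y\to X$, with $Y$ normal and integral, which is \emph{quasi-\'etale}, that is, \'etale on a big open subset of $Y$. (A disconnected normal $Y$ can be treated one component at a time.) By going-down, a cover is \'etale over a big open subset of $X$, and preimages of big open sets are big. In particular a composite of covers is a cover. We call an extension of rings a cover if the map of spectra is one.
\item A cover is \emph{generically Galois} if $K(Y)/K(X)$ is Galois. Any finitely many covers are dominated by a generically Galois one. Indeed, they are all \'etale over one big open set $U$. Dominate their restrictions by a connected finite \'etale Galois $U$-scheme, and normalize $X$ in its function field. Here and below we use that the normalization of $X$ in a finite separable extension of $K(X)$ is finite over $X$.
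\end{enumerate}
\end{notation}

\begin{notation}\label{not.Modules}
Let $M$ and $N$ be finitely generated modules over a domain $R$.
\begin{enumerate}
\item We write $N\in\add(M)$ if $N$ is a direct summand of some $M^{\oplus n}$, or equivalently if $\id_N$ factors through some $M^{\oplus n}$.
\item The \emph{stable annihilator} $\fa(M)$ is the ideal of those $c\in R$ for which $c\cdot\id_M$ factors through a finite free $R$-module. If $N\in\add(M)$, then $\fa(M)\subseteq\fa(N)$. If $M$ is torsion-free, then $\fa(M)\neq0$, because a free submodule of maximal rank contains $cM$ for some $c\ne0$.
\end{enumerate}
\end{notation}

\section{Frobenius summands and a criterion for \'etaleness}

We begin with two lemmas relating stable annihilators to Frobenius.

\begin{lemma}\label{lem.Square}
If $R$ is an $F$-finite domain, then some nonzero $c\in R$ lies in $\fa(R^{1/q})$ for every $q$.
\end{lemma}

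\begin{proof}
Choose a nonzero $b\in\fa(R^{1/p})$. We show that $b^2\in\fa(R^{1/q})$ by induction on $q$, the case $q=1$ being clear. If $b^2\in\fa(R^{1/q})$, then also $b^p\in\fa(R^{1/q})$. Taking $p$-th roots, we see that multiplication by $b$ on $R^{1/(pq)}$ factors as
\[
R^{1/(pq)}\longrightarrow (R^{1/p})^{\oplus n}\longrightarrow R^{1/(pq)}.
\]
Multiplication by $b$ on the middle term factors through a finite free $R$-module. Inserting it gives $b^2\in\fa(R^{1/(pq)})$.
\end{proof}

\begin{lemma}\label{lem.Split}
Suppose that $R\subseteq S$ is a cover of an $F$-finite normal domain, and view $S$ as an $R$-module. If $c\in\fa(S)$ and some $R$-linear map $\varphi\colon R^{1/q}\to R$ satisfies $\varphi(c^{1/q})=1$, then $S\in\add(R^{1/q})$.
\end{lemma}

\begin{proof}
We first recall why $\varphi$ extends to $S$ (cf.~\cite{ST14}). Let $V\subseteq\Spec S$ be a big open set which is \'etale over $\Spec R$. The relative Frobenius of an \'etale map is an isomorphism \cite[Tag 0EBS]{Stacks}, so $S\otimes_RR^{1/q}\to S^{1/q}$ is an isomorphism on $V$. Thus $\id_S\otimes\varphi$ defines an $\cO_V$-linear map $\cO_V^{1/q}\to\cO_V$. Since $V$ is big, taking global sections gives an $S$-linear map $\psi\colon S^{1/q}\to S$ extending $\varphi$.

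Now factor $c\cdot\id_S$ as $S\to R^{\oplus n}\to S$. Taking $q$-th roots provides the two middle arrows in the sequence of $R$-linear maps
\[
S\hookrightarrow S^{1/q}\longrightarrow(R^{1/q})^{\oplus n}\longrightarrow S^{1/q}\xrightarrow{\;\psi\;}S.
\]
The composite sends $s$ to $\psi(c^{1/q}s)=\varphi(c^{1/q})\,s=s$.
\end{proof}

At first sight the $q$ in Lemma~\ref{lem.Split} depends on $S$. Applying the lemma twice removes the dependence.

\begin{proposition}\label{prop.Uniform}
Suppose that $R$ is an $F$-finite strongly $F$-regular domain. There is a $q$ such that $S\in\add(R_P^{1/q})$ for every prime $P\subseteq R$ and every cover $R_P\subseteq S$.
\end{proposition}

\begin{proof}
Take $c$ as in Lemma~\ref{lem.Square}, and choose $q$ and $\varphi\colon R^{1/q}\to R$ with $\varphi(c^{1/q})=1$. The properties of $c$ and $\varphi$ persist after localization, so we may keep these choices and replace $R$ by $R_P$.

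Given a cover $S$, pick a nonzero $d\in\fa(S)$. By strong $F$-regularity, Lemma~\ref{lem.Split} applies to $d$ and some $q'$, and gives $S\in\add(R^{1/q'})$. Hence
\[
c\in\fa(R^{1/q'})\subseteq\fa(S).
\]
Lemma~\ref{lem.Split} now applies to $c$ and $\varphi$, and gives $S\in\add(R^{1/q})$.
\end{proof}

The next lemma supplies the finiteness. It uses a standard device from representation theory, the ideal of endomorphisms factoring through a given class of modules.

\begin{lemma}\label{lem.Noetherian}
Let $M$ and $N_i$, $i\in I$, be finitely generated modules over a domain $R$. There is a finite set $I_0\subseteq I$ such that, with $N=\bigoplus_{j\in I_0}N_j$, we have
\[
(N_i)_P\in\add(M_P)\quad\Longrightarrow\quad (N_i)_P\in\add(N_P)
\]
for every $i\in I$ and every prime $P\subseteq R$.
\end{lemma}

\begin{proof}
Let $J\subseteq\End_R(M)$ be the $R$-submodule generated by all composites $M\to N_i\to M$ with $i\in I$. Since $\End_R(M)$ is Noetherian, finitely many of these composites generate $J$. Let $I_0$ be the set of their indices. Then each element of $J_P$ factors through a finite direct sum of copies of $N_P$. Moreover $J_P$ contains every composite $M_P\to(N_i)_P\to M_P$, because $\Hom$ between finitely generated modules commutes with localization.

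Suppose that $\alpha\colon(N_i)_P\to M_P^{\oplus n}$ and $\beta\colon M_P^{\oplus n}\to(N_i)_P$ satisfy $\beta\alpha=\id$. The entries of the $n\times n$ matrix $\alpha\beta$ lie in $J_P$, so $\alpha\beta$ factors through some $N_P^{\oplus m}$. Therefore so does $\beta(\alpha\beta)\alpha=\id$.
\end{proof}

It remains to deduce \'etaleness from a statement about direct summands. This is where the Galois hypothesis enters.

\begin{proposition}\label{prop.Criterion}
Suppose that $S_1,\dots,S_k$, $S$ and $T$ are covers of a normal domain $R$, that $S_j\subseteq S\subseteq T$ for all $j$, and that $S$ is generically Galois over $R$. If $T\in\add(S_1\oplus\dots\oplus S_k)$ as an $R$-module, then $T$ is \'etale over $S$.
\end{proposition}

\begin{proof}
Choose a big open set $U\subseteq\Spec R$ over which all these covers are \'etale. Let $V_j$, $V$ and $W$ be its preimages in the spectra of $S_j$, $S$ and $T$. Consider the additive functor from $R$-modules to $S$-modules given by
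\[
\Phi(M)=\Gamma\bigl(V,(S\otimes_RM)^{\sim}\bigr).
\]
Thus $\Phi(S_j)$ and $\Phi(T)$ are the rings of functions on $V\times_UV_j$ and on $V\times_UW$.

Since $K(V)$ is Galois over $K(U)$ and contains $K(V_j)$, the finite \'etale map $V\times_UV_j\to V$ splits completely over the generic point. As $V$ is normal, $V\times_UV_j$ is a disjoint union of copies of $V$. Hence each $\Phi(S_j)$ is free over $\Gamma(V,\cO_V)=S$, and our hypothesis implies that $\Phi(T)$ is a projective $S$-module.

The graph of $W\to V$ is a section of the finite \'etale map $V\times_UW\to W$. It therefore identifies $W$, as a $V$-scheme, with an open and closed subscheme of $V\times_UW$. So $T=\Gamma(W,\cO_W)$ is a direct summand of the $S$-module $\Phi(T)$, and is itself projective over $S$.

The branch locus of the finite locally free extension $S\subseteq T$ is the zero locus of its discriminant \cite[Tag 0BJF]{Stacks}, so it is locally cut out by one equation. It misses the big open set $V$, because $W\to V$ is a map of \'etale $U$-schemes. By Krull's principal ideal theorem it is empty.
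\end{proof}

\section{Towers and maximal covers}

Both parts of the Main Theorem follow from one statement about arbitrary families of covers.

\begin{theorem}\label{thm.Family}
Let $X$ be a Noetherian integral scheme which is $F$-finite and strongly $F$-regular. Let $\{Y_i\to X_i\}_{i\in I}$ be a family of covers of nonempty open sets $X_i\subseteq X$. Then there is a finite set $I_0\subseteq I$ for which the following holds:
\begin{itemize}
\item[] If $Y$ is a generically Galois cover of an open set $X'\subseteq X$ and admits an $X$-morphism to $Y_j$ for each $j\in I_0$, then every $X$-morphism $Y_i\to Y$ with $i\in I$ is \'etale.
\end{itemize}
\end{theorem}

\begin{proof}
Write $X$ as a finite union of nonempty affine open sets. \'Etaleness can be checked over each of them, and we can take the union of the resulting sets $I_0$. So we may assume that $X=\Spec R$. Let $N_i$ be the integral closure of $R$ in $K(Y_i)$, which is a finite $R$-module. Take $q$ from Proposition~\ref{prop.Uniform}, and take $I_0$ from Lemma~\ref{lem.Noetherian} applied to $M=R^{1/q}$ and the $N_i$.

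Let $Y$ and $Y_i\to Y$ be as in the statement, and let $P\in X_i$. Covers are surjective, so $X_i\subseteq X'\subseteq X_j$ for all $j\in I_0$. After base change to $\Spec R_P$, the dominant maps $Y_i\to Y\to Y_j$ thus become inclusions
\[
(N_j)_P\subseteq S\subseteq(N_i)_P
\]
of covers of $R_P$, with $S$ generically Galois. By the choice of $q$ we have $(N_i)_P\in\add(M_P)$. By the choice of $I_0$ it follows that $(N_i)_P\in\add\bigl(\bigoplus_{j\in I_0}(N_j)_P\bigr)$. Proposition~\ref{prop.Criterion} shows that $(N_i)_P$ is \'etale over $S$. Since $P\in X_i$ was arbitrary, $Y_i\to Y$ is \'etale.
\end{proof}

Part (a) of the Main Theorem is the case of the next corollary in which the bottom row is constant.

\begin{corollary}[{\cite[Theorem 4.1]{BCGST19}}]\label{cor.Tower}
With $X$ as in Theorem~\ref{thm.Family}, consider a commutative diagram
\[
\xymatrix{
 & Y_1\ar[d] & Y_2\ar[l]_{\gamma_1}\ar[d] & Y_3\ar[l]_{\gamma_2}\ar[d] & \cdots\ar[l]_{\gamma_3}\\
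X & X_1\ar[l] & X_2\ar[l] & X_3\ar[l] & \cdots\ar[l]
}
\]
whose bottom arrows are open immersions and whose vertical arrows are generically Galois covers. Then $\gamma_n$ is \'etale for $n\gg0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.Family} to the $Y_i$, and choose $m\ge1$ with $I_0\subseteq\{1,\dots,m\}$. Taking $Y=Y_m$, we find that $Y_n\to Y_m$ is \'etale for all $n\ge m$. For such $n$, the map $\gamma_n$ is a morphism between \'etale $Y_m$-schemes, and so it is \'etale.
\end{proof}

\begin{corollary}[{\cite[Corollary 4.2]{BCGST19}}]\label{cor.Maximal}
With $X$ as in Theorem~\ref{thm.Family}, there is a generically Galois cover $\tld X\to X$ satisfying the following equivalent conditions.
\begin{itemize}
\item[(i)] Every cover of $\tld X$ is \'etale.
\item[(ii)] Every finite \'etale $\tld X_{\reg}$-scheme is the restriction of a finite \'etale $\tld X$-scheme.
\item[(iii)] The natural map $\piet(\tld X_{\reg})\to\piet(\tld X)$ is an isomorphism.
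\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm.Family} to a set of representatives $Y_i$ for the isomorphism classes of covers of $X$. Let $\tld X$ be a generically Galois cover dominating the $Y_j$ with $j\in I_0$, as in Notation~\ref{not.Covers}(c). A cover of $\tld X$ is also a cover of $X$, so it is isomorphic to some $Y_i$ and is therefore \'etale over $\tld X$. This proves (i).

The equivalence is standard. The regular locus of $\tld X$ is open by $F$-finiteness \cite{Kun76}, and big by normality. Normalizing $\tld X$ in a connected finite \'etale $\tld X_{\reg}$-scheme thus gives a cover of $\tld X$, so (i) implies (ii). Conversely, any cover of $\tld X$ is \'etale over $\tld X_{\reg}$ by Zariski--Nagata purity \cite[Tag 0BMB]{Stacks} and is determined by its function field, so (ii) implies (i). Finally, restriction of finite \'etale schemes from $\tld X$ to $\tld X_{\reg}$ is fully faithful by normality. Hence (ii) says that restriction is an equivalence of Galois categories, which is (iii).
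\end{proof}

\begin{remark}\label{rem.Local}
Suppose in addition that $X$ is the spectrum of a strictly henselian local ring. Then so is $\tld X$, being finite over $X$ and connected, and hence all covers of $\tld X$ are trivial by (i). By Notation~\ref{not.Covers}(c), $\tld X$ then dominates every cover of $X$, so $\piet(X_{\reg})$ is finite. This recovers the finiteness assertion of \cite[Theorem A]{CST18}. That theorem also shows that the order of the group is prime to $p$ and at most the reciprocal of the $F$-signature, which we do not reprove.
\end{remark}

\end{document}
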